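# Transitions near a normally hyperbolic manifold of equilibria: complete expansions in every dimension, and finite cyclicity of homoclinic loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand to all orders the passage of orbits near a normally hyperbolic manifold of equilibria. The stable and unstable dimensions, the normal spectrum and the sections are arbitrary. The remainders are estimated with all their derivatives, on a neighbourhood independent of the order. The expansion is governed by an explicit differential operator, which we show is optimal. For analytic fields with real spectrum the expansion is quasianalytic. As an application we extend Roussarie's finite cyclicity theorem for saddle loops from the plane to $\mathbb R^n$.

## 1. Previous results

Duignan [Du, §3] obtained asymptotic series for the Dulac map near a normally hyperbolic manifold of equilibria. He treats codimension three, real eigenvalues and one unstable direction, and remarks that the method extends to higher codimension. His sections are chosen in normal form coordinates. In general these are only finitely smooth, on neighbourhoods that shrink with the order. He leaves open the case of arbitrary stable and unstable dimensions. His work extends results of Roussarie–Rousseau [RR] and Bonckaert–Naudot [BN] on families of saddles in $\mathbb R^3$.

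For families of planar saddles, Marín and Villadelprat [MV1, MV2], building on Roussarie [R1], give complete expansions for arbitrary sections, with remainders controlled in all derivatives. In arbitrary dimension, the methods of Shilnikov, Deng and Lin give exponential estimates and leading terms [Sh, De, Li]; see the survey [HS].

In the analytic planar case, Ilyashenko proved that the Dulac map of a saddle is determined by its expansion [Il]. Roussarie proved that a saddle loop has finite cyclicity in every analytic family [R2]. Later finiteness results, such as [Ga] and the uniform bound announced in [OA], are also stated in the plane.

To my knowledge, the following results of this paper are new:

- a complete uniform expansion with no restriction on dimensions or normal spectrum, with the optimal exponents and multiplicities (Theorem 1);
- quasianalyticity and a uniform bound on zeros in every dimension (Theorem 3);
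- finite cyclicity of nondegenerate analytic homoclinic loops with real spectrum in $\mathbb R^n$, for single-round orbits (Corollary 4).

## 2. Statements

Let $V$ be a $C^\infty$ vector field on an open subset of $\mathbb R^n$, with flow $\phi^t$. Let $\mathcal N$ be a $k$-dimensional manifold of equilibria whose $n-k$ normal eigenvalues have nonzero real part. List these eigenvalues with multiplicity, and multiply the stable ones by $-1$. Call the result $\lambda(q)=(\lambda_1,\dots,\lambda_{n-k})$, so that $\operatorname{Re}\lambda_i>0$. Resonances, complex eigenvalues, collisions and Jordan blocks are all allowed.

Fix $q_0\in\mathcal N$. The manifolds $W^s(q)$ and $W^u(q)$ depend smoothly on $q$, and analytically in the analytic case. This is the strong stable manifold theorem with parameters, applied to $V(q+\cdot)$. Straightening them gives the usual Fenichel coordinates $z=(x,y,u)$, centred at $q_0$:

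$$\dot x=A(z)x,\qquad \dot y=B(z)y,\qquad \dot u=H(z)[x,y].\tag{1}$$

Here $A(0)$ and $-B(0)$ are stable and $H(z)$ is bilinear. Let $\mathcal B=\{|x|,|y|,|u|\le2\rho\}$, with $\rho$ small.

Take any $z_-\in W^s(q_0)$ and $z_+\in W^u(q_0)$. Choose $\tau_\pm\geq0$ such that $\phi^{\tau_-}(z_-)$ and $\phi^{-\tau_+}(z_+)$ lie on the local manifolds, in $\{|x|,|y|<\rho\}$. Near $(z_-,z_+)$ define:

- $\Gamma_T$, the set of pairs $(z,\phi^Tz)$ with $\phi^tz\in\mathcal B$ for $\tau_-\le t\le T-\tau_+$;
- $\Gamma_\infty$, the corresponding local sheet of $\bigcup_qW^s(q)\times W^u(q)$, which is an $n$-manifold.

Let $p$ be any smooth $\mathbb R^n$-valued function of the pair that restricts to a coordinate system on $\Gamma_\infty$, centred at $(z_-,z_+)$. We will see that for large $T$ it is also a coordinate system on $\Gamma_T$. For any smooth real function $g$ of the pair, put

$$G(T,p)=\text{the value of } g \text{ at the point of }\Gamma_T\text{ with coordinates }p.$$

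Write $\lambda(p)=\lambda(q)$, where $q$ is the equilibrium attached to the point of $\Gamma_\infty$ with coordinates $p$.

This includes transitions between arbitrary sections $\Sigma_\pm\ni z_\pm$ transverse to $V$. Take two components of $p$ to be defining functions of the sections, and set them equal to zero. As $g$ runs through the coordinates of both endpoints, $G$ parametrises the graph of the transition map, with $T$ the flight time.

We speak of the *parametric case* when $V$ has a first integral $\mu$ with values in $\mathbb R^k$ that is a coordinate on $\mathcal N$, and $p=(p',\mu)$, with $\mu$ evaluated at the first point. This is the case of a family of hyperbolic equilibria. We then take $u=\mu$, so $H=0$.

For multi-indices $m\in\mathbb Z_{\ge0}^{n-k}$, define

$$P_d(p,\zeta)=\prod_{|m|\le d}\bigl(\zeta+\langle m,\lambda(p)\rangle\bigr)^{\max(1,|m|)}.$$

By symmetry in the eigenvalues, its coefficients are real and smooth in $p$. We write $h=\mathcal O(e^{-NT})$ if every derivative $\partial_T^j\partial_p^\alpha h$ is $O(e^{-NT})$, locally uniformly in $p$.

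**Theorem 1.** *There are $T_0$ and a ball $U\ni0$ such that $G$ is smooth on $[T_0,\infty)\times U$. For every $d\ge0$ and $\gamma>0$, the following hold on $U_\gamma=\{p\in U:\min_i\operatorname{Re}\lambda_i(p)>\gamma\}$.*

*(a) $P_d(p,\partial_T)\,G=\mathcal O(e^{-(d+1)\gamma T})$.*

*(b) $G=E_d+\mathcal O(e^{-(d+1)\gamma T})$, where $E_d$ is smooth in $(T,p)$ and $P_d(p,\partial_T)E_d=0$.*

*(c) In the parametric case the powers $\max(1,|m|)$ may be replaced by $1$. If $g$ vanishes whenever the second point lies on $W^u(\mathcal N)$, one may omit the factors for which $m_i=0$ at all stable indices $i$. The two reductions can be combined.*

*(d) The polynomial $P_d$ and its parametric version are optimal. For every $d$ and all stable and unstable dimensions, there are examples in which no proper divisor satisfies (a).*

Explicitly,

$$E_d=\sum_{l<\deg P_d}c_l(p)\,\frac1{2\pi i}\oint\frac{\zeta^le^{\zeta T}}{P_d(p,\zeta)}\,d\zeta,\qquad c_l\in C^\infty,$$

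where the contour surrounds all roots. If the roots $-\nu_1,-\nu_2,\dots$ are labelled smoothly, one may instead use the basis

$$\Omega_l=e^{-\nu_1T}*\dots*e^{-\nu_lT},\tag{2}$$

with convolution over $[0,T]$. These are Écalle's multiple compensators [Ec]. For $s=e^{-T}$ we have $\Omega_2=s^{\nu_1}\omega(\nu_1-\nu_2,s)$, where $\omega(\alpha,s)=(s^{-\alpha}-1)/\alpha$ is the compensator of [R1, Du].

With one unstable direction, the flight time can be eliminated.

**Corollary 2.** *Suppose $\dim W^u(q)=1$, with unstable eigenvalue $\lambda_u$. Let $(s,\theta)$ be any coordinates on $\Sigma_-$ with $\Sigma_-\cap W^s(\mathcal N)=\{s=0\}$. Let $D(s,\theta)$, $s>0$, be the Dulac map to $\Sigma_+$, in any coordinates. Then each component of $D(e^{-T},\theta)$ satisfies (a)–(c), with $\lambda$ replaced by $\lambda/\lambda_u$, evaluated at the limit of the orbit through $(0,\theta)$.*

This covers the situation of [Du] in every codimension, with complex eigenvalues allowed and in the original $C^\infty$ coordinates. The series in [Du] have fewer terms because they are written in normal form coordinates.

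**Theorem 3.** *Let $V$, $\mathcal N$, $p$ and $g$ be real analytic.*

*(a) Suppose $\lambda(q_0)$ is real. If a finite linear combination of the functions $\partial_p^\alpha G(T,0)$ is $O(e^{-NT})$ for every $N$, then it vanishes identically.*

*(b) Suppose $\lambda(q)$ is real for all $q$ near $q_0$. Then there are $J$ and $T_1$ such that, for every small $p$, the function $G(\cdot,p)$ either vanishes identically or has fewer than $J$ zeros on $[T_1,\infty)$, counted with multiplicity.*

A periodic orbit near a homoclinic loop is *single-round* if it meets a small section transverse to the loop exactly once.

**Corollary 4.** *Let $V_\mu$, $\mu\in(\mathbb R^k,0)$, be an analytic family of vector fields in any dimension. Suppose $V_0$ has an orbit homoclinic to a hyperbolic equilibrium, along which $TW^s\cap TW^u=\mathbb RV_0$. Suppose the eigenvalues of the equilibrium are real for all small $\mu$. Then the number of isolated single-round periodic orbits in some fixed neighbourhood of the loop is bounded uniformly for small $\mu$.*

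No genericity of the family is assumed. Resonances, orbit flips, inclination flips and loops of infinite codimension are allowed. The hypothesis of real eigenvalues cannot be dropped, because of Shilnikov's saddle-focus. Nor can "single-round" be dropped, because flips can create horseshoes. See [HS] for both facts.

The proof of Theorem 1 has three steps. We first show that $G$ is uniformly close to some exponential polynomial of bounded complexity (§4). We then identify the exponents at nonresonant spectra, with no uniformity (§5). Bounded complexity makes the resulting estimate uniform, so it extends to every spectrum (§6).

## 3. The boundary value problem

Transport $p$ and $g$ by $\phi^{\tau_-}\times\phi^{-\tau_+}$ and shift $T$. We may then assume $\tau_\pm=0$.

We embed (1) in the family $V_\varepsilon$ obtained by adding constant matrices $\varepsilon=(\varepsilon_1,\varepsilon_2)$ to $(A,B)$, with $\|\varepsilon\|\le\rho$. This changes neither $\Gamma_\infty$ nor the hypotheses of Theorem 1(c). All estimates in §§3–4 are uniform in $\varepsilon$, which we omit from the notation.

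The next lemma is standard [Sh, De]. We prove the version we need.

**Lemma 5.** *For small $\rho$ there is $c>0$ with the following property. For $T\ge1$ and $|\xi|,|\eta|,|v|<\rho$, there is a unique orbit segment in $\mathcal B$ with $x(0)=\xi$, $y(T)=\eta$, $u(0)=v$. The map*

$$S(T;\xi,\eta,v)=(S^x,S^y,S^u)=(x(T),\,y(0),\,u(T)-v)$$

*is smooth, also in $\varepsilon$. It and all its derivatives in $(T,\xi,\eta,v)$ are $O(e^{-cT})$. In the analytic case this holds for complex $(\xi,\eta,v)$, with holomorphic dependence.*

*Proof.* Let $A_0,B_0$ be the values of $A,B$ at $z=0$, $\varepsilon=0$. Choose inner products with $\langle x,A_0x\rangle\le-4c|x|^2$ and $\langle y,B_0y\rangle\ge4c|y|^2$. For small $\rho$, every orbit segment in $\mathcal B$ lies in the ball of radius $2\rho$ for the norm

$$\|z\|=\sup_{0\le t\le T}\max\bigl(e^{2ct}|x|,\ e^{2c(T-t)}|y|,\ |u|\bigr).$$

The boundary value problem is equivalent to

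$$\begin{aligned}x(t)&=e^{tA_0}\xi+\int_0^te^{(t-\tau)A_0}(A(z)-A_0)x\,d\tau,\\ y(t)&=e^{(t-T)B_0}\eta-\int_t^Te^{(t-\tau)B_0}(B(z)-B_0)y\,d\tau,\\ u(t)&=v+\int_0^tH(z)[x,y]\,d\tau.\end{aligned}$$

On that ball the integral terms have first derivative $O(\rho)$ and bounded higher derivatives, uniformly in $T$. For the last equation this uses the boundedness of $Te^{-2cT}$.

So for small $\rho$ there is a unique fixed point. It is interior to the ball, and its derivatives in $(\xi,\eta,v)$ are bounded in norm uniformly in $T$. This gives the bounds for $S^x$ and $S^y$. The third equation gives the bound $O(Te^{-2cT})$ for $S^u$ and its derivatives.

Differentiating $y(T)=\eta$ in $\eta$ shows that the block $\partial y(T)/\partial y(0)$ of $D\phi^T$ is invertible. The implicit function theorem then gives joint smoothness, including in $T$ and $\varepsilon$. Prolonging the orbit gives

$$\partial_TS=-\partial_\eta S\,B(z)\eta+\bigl(A(z)S^x,\ 0,\ H(z)[S^x,\eta]\bigr),\qquad z=(S^x,\eta,v+S^u).$$

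This bounds the $T$-derivatives by induction. The same proof works for complex data. ∎

Write a pair of points as $((\xi,y_0,v),(x_1,\eta,u_1))$, and put $f=(x_1,y_0,u_1-v)$. Then $\Gamma_\infty=\{f=0\}$, so $(p,f)$ is a chart on the space of pairs. Write $(\xi,\eta,v)=\pi(p,f)$. The equation of $\Gamma_T$ is

$$f=S(T;\pi(p,f)).$$

For $T\ge T_0$ and $p$ in a small ball $U$, the right side is a contraction in $f$. Implicit differentiation shows that the solution $f=F(T,p)$ and all its derivatives are $O(e^{-cT})$. Hence

$$G=g(p,F)\ \text{ has bounded derivatives of all orders on }[T_0,\infty)\times U.\tag{3}$$

In the analytic case, $G$ and each of its $T$-derivatives are holomorphic and bounded for $p$ in a fixed complex polydisc.

## 4. Approximation by exponential polynomials

Let $\mathcal E_K$ be the set of complex functions of $T$ annihilated by some monic polynomial in $\partial_T$ of degree at most $K$ whose roots have modulus at most $K$. Sums and products of two such functions belong to some $\mathcal E_{K'}$, with $K'$ depending only on $K$.

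**Lemma 6.** *Let $E\in\mathcal E_K$.*

*(a) $|E^{(j)}(T)|\le C_{K,j}\sup_{[T,T+1]}|E|$.*

*(b) If $E=O(e^{-NT})$, with any implied constant, then for $T\ge T_0$*

$$|E(T)|\le C_K(1+T-T_0)^Ke^{-N(T-T_0)}\sup_{[T_0,T_0+1]}|E|.$$

*Proof.* (a) Fix the order of the equation. The set of admissible roots and unit Cauchy data is compact, and $\sup_{[0,1]}|E|$ is continuous and positive on it. The claim follows by homogeneity and translation.

(b) An exponential polynomial that is $O(e^{-NT})$ contains only exponents with real part at most $-N$. So the roots $\zeta_1,\dots,\zeta_l$ of the minimal annihilator of $E$ have real part at most $-N$. Put $E_j=\prod_{i\le j}(\partial_T-\zeta_i)E$. Then $E_l=0$ and $E_{j-1}'=\zeta_jE_{j-1}+E_j$. Integrate these equations from $T_0$, for $j=l,\dots,1$, and bound the initial values by (a). ∎

Consider a family $h_p(T)$ on a half-line, indexed by an arbitrary set, with a uniform bound $|h_p|\le Ce^{CT}$. Say that it has *order $N$* if there is $K$ such that each $h_p$ satisfies

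$$|h_p-E_p|\le Ke^{-NT}\quad\text{for some }E_p\in\mathcal E_K.$$

No regularity of $p\mapsto E_p$ is required. Call the family *tame* if it has every order. Vectors and matrices are treated entrywise. All $O$-estimates in the rest of this section are uniform in the index.

Tame families form an algebra. It contains the bounded families that are constant in $T$, and it is invariant under $T\mapsto T/2$. A family that is, for every $N$, within $O(e^{-NT})$ of a tame family is itself tame. By Taylor's formula, $\varphi_p(h_p)$ is therefore tame whenever $h$ is tame and exponentially small and $\varphi_p$ has uniformly bounded derivatives of each order.

**Lemma 7.** *Let $L$ be a bounded family of constant matrices, and $w$ a family with a uniform exponential bound.*

*(a) If $w'-Lw$ has order $N$, then $w$ has every order less than $N$.*

*(b) If $w'=(L+b)w+h$, with $b,h$ tame and $b=O(e^{-cT})$, then $w$ is tame.*

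*Proof.* (a) Write $w'-Lw=E+r$, with entries of $E$ in $\mathcal E_K$ and $r=O(e^{-NT})$. Fix $\delta>0$.

A scalar equation $\tilde w'=\zeta\tilde w+r$ has a solution that is $O(e^{-(N-\delta)T})$, uniformly in $\zeta$. To obtain it, integrate from $+\infty$ if $\operatorname{Re}\zeta\ge-N+\delta$, and from the initial time otherwise.

Triangularise $L$ by a unitary matrix and solve one component at a time. This gives a solution of $\tilde w'=L\tilde w+r$ that is $O(e^{-(N-l\delta)T})$, where $l$ is the size of $L$. The difference $w-\tilde w$ is annihilated by $\det(\partial_T-L)$ times the annihilators of the entries of $E$. So its entries lie in a fixed $\mathcal E_{K'}$.

(b) The family $w$ has some order $N$, possibly negative. Write $w=E+O(e^{-NT})$. Then $bw+h=bE+h+O(e^{-(N+c)T})$ has order $N+c$. By (a), $w$ has order $N+c/2$. Repeat. ∎

**Lemma 8.** *Each derivative of $S$ with respect to $(\xi,\eta,v)$, including $S$ itself, is tame on $\{\eta=0\}$ and on $\{\xi=0\}$.*

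*Proof.* Let $z(t)=(x(t),0,v)$ be the orbit of $z_0=(\xi,0,v)$. Then $x=O(e^{-ct})$, and

$$x'-A(0,0,v)x=\varphi_v(x),\qquad \varphi_v(x)=O(|x|^2).$$

Suppose $x$ has order $N\ge c$, and write $x=E+O(e^{-Nt})$. Then $E=O(e^{-ct})$. For a Taylor polynomial $\hat\varphi_v$ of high degree,

$$\varphi_v(x)=\hat\varphi_v(E)+O(e^{-(N+c)t}).$$

By Lemma 7(a), $x$ has order $N+c/2$. So $x$ is tame, and hence so is every $D^jV(z(t))$.

The derivatives $D^j\phi^t(z_0)$ satisfy linear equations with matrix $DV(z(t))=DV(0,0,v)+O(e^{-ct})$. Their forcing terms are polynomials in lower derivatives of the flow and in the $D^iV(z(t))$. They are tame by induction, Gronwall's inequality and Lemma 7(b).

Since $y=0$ along the orbit, $\Psi=\partial y(t)/\partial y(0)$ satisfies $\Psi'=B(z(t))\Psi$. Thus $(\Psi^{-1})'=-\Psi^{-1}B(z(t))$, and $\Psi^{-1}$ is tame too.

The map $S$ is obtained by inverting $z(0)\mapsto(x(0),y(T),u(0))$ and composing with $\phi^T$. At $z_0$ the Jacobian to be inverted is $\operatorname{diag}(I,\Psi,I)$. So the derivatives of $S$ at $\eta=0$ are universal polynomials in tame quantities.

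For $\xi=0$, use the backward flow from $(0,\eta,v)$ and invert $z(T)\mapsto(x(0),y(T),u(0))$. The Jacobian is block triangular, with diagonal blocks $\partial x(0)/\partial x(T)$, $I$, $I$. The same argument applies. ∎

**Proposition 9.** *The family $G$, indexed by $(p,\varepsilon)$, is tame.*

*Proof.* Cut the orbit at time $T/2$, and write the midpoint as $(x_*,y_*,v+w_*)$. With $(\xi,\eta,v)=\pi(p,f)$, put

$$S_-=S(T/2;\xi,y_*,v),\qquad S_+=S(T/2;x_*,\eta,v+w_*).$$

The vector $\chi=(x_*,y_*,w_*,f)$ satisfies

$$x_*=S_-^x,\qquad y_*=S_+^y,\qquad w_*=S_-^u,\qquad f=(S_+^x,\ S_-^y,\ S_-^u+S_+^u).\tag{4}$$

Write this as $\chi=\mathcal H(T,p,\chi)$. By Lemma 5, $\mathcal H$ and all its $\chi$-derivatives are $O(e^{-cT/2})$ on a fixed ball, and $\chi=O(e^{-cT/2})$. By Lemma 8, the Taylor coefficients of $\mathcal H$ at $\chi=0$ are tame.

Let $\mathcal H_l$ be the Taylor polynomial of degree $l$. The iterates $\chi_0=0$, $\chi_{j+1}=\mathcal H_l(\chi_j)$ are tame and $O(e^{-cT/2})$. They satisfy

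$$|\chi-\chi_{j+1}|\le Ce^{-cT/2}|\chi-\chi_j|+Ce^{-(l+1)cT/2}.$$

Hence $\chi-\chi_l=O(e^{-(l+1)cT/2})$. Since $l$ is arbitrary, $\chi$ is tame. So are $F$ and $G=g(p,F)$. ∎

## 5. Nonresonant points

We use Takens' theorem [Ta]. Suppose the hyperbolic eigenvalues at an equilibrium of a $C^\infty$ field are linearly independent over $\mathbb Q$. Then, for every finite $r$, the field is locally $C^r$-conjugate to a system

$$\dot a=\tilde A(w)a,\qquad\dot b=\tilde B(w)b,\qquad\dot w=h(w)$$

with $C^r$ coefficients, where $a,b,w$ are the stable, unstable and centre variables. Without centre variables this is Sternberg's theorem.

**Lemma 10.** *Fix $(p,\varepsilon)$ at which the $\lambda_i$ are linearly independent over $\mathbb Q$. For every $d$ there is $E^*$ with $P_d(\partial_T)E^*=0$ and*

$$G=E^*+O(e^{-(d+1)\gamma T})\quad\text{for all }\gamma<\min\operatorname{Re}\lambda_i.$$

*The reductions of Theorem 1(c) apply. No uniformity in $(p,\varepsilon)$ is claimed.*

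*Proof.* Let $\Theta$ be Takens' conjugacy at the equilibrium attached to $p$, with $r=d+2$. The equilibria fill a $k$-manifold, so $h=0$.

Fix a large $\tau$. For large $T$, our orbit lies in the domain of $\Theta$ during $[\tau,T-\tau]$. Transport the functions $p$ and $g$ by $\Theta\phi^\tau\times\Theta\phi^{-\tau}$, and shift $T$ by $2\tau$. The pair of endpoints is now

$$\bigl((a,M_2b,w),\ (M_1a,b,w)\bigr),\qquad M=M_1\oplus M_2=e^{-T\Lambda(w)},\quad\Lambda=(-\tilde A)\oplus\tilde B.$$

Regard $M$ temporarily as an independent variable. At $M=0$ these pairs parametrise $\Gamma_\infty$, on which $p$ is a coordinate system. So the prescribed value of $p$ determines $(a,b,w)$ as a $C^r$ function of $M$ near $0$. Our endpoints converge to $\Gamma_\infty$ as $T\to\infty$, so they are given by this function. Thus $G=\Phi(M)$ with $\Phi\in C^r$, and $M=e^{-T\Lambda(w(M))}$.

The eigenvalues are simple, so the last equation reads

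$$M=\sum_ie^{-\lambda_iT}e^{-T\delta_i(M)}\Pi_i(M).\tag{5}$$

Here the eigenvalue shifts $\delta_i$ and the spectral projections $\Pi_i$ are $C^r$, and $\delta_i(0)=0$.

Let $\mathcal A$ be the algebra spanned by the functions $T^le^{-\langle m,\lambda\rangle T}$ with $0\le l\le|m|$. Let $\mathcal I$ be the ideal spanned by those with $l<|m|$. Then $T\mathcal I\subset\mathcal A$ and $e^{-\lambda_iT}\in\mathcal I$. Write $O_j$ for a term that is $O(e^{-j\gamma T})$ for all $\gamma<\min\operatorname{Re}\lambda_i$.

Since $M\to0$, equation (5) gives $M=O_1$. Suppose $M\in\mathcal I+O_j$, with $1\le j\le d$. By Taylor's formula, $T\delta_i(M)\in\mathcal A+O_j$, and this quantity is $O_1$. Hence $e^{-T\delta_i(M)}\Pi_i(M)\in\mathcal A+O_j$, and (5) gives $M\in\mathcal I+O_{j+1}$. By induction and Taylor's formula,

$$G\in\Phi(0)+\mathcal I+O_{d+1}.$$

Terms with $|m|>d$ are $O_{d+1}$, and $P_d(\partial_T)$ annihilates the others.

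In the parametric case, apply the same argument inside the invariant level set of $\mu$, with $p'$ in place of $p$. There is no variable $w$, so $M=\sum e^{-\lambda_iT}\Pi_i$ with constant $\Pi_i$. No powers of $T$ appear.

If $g$ vanishes when the second point lies on $W^u(\mathcal N)$, then $\Phi(0\oplus M_2)=0$. Each Taylor monomial of $\Phi$ then contains an entry of $M_1$. By (5), each resulting term has a factor $e^{-\lambda_iT}$ with $i$ stable. ∎

## 6. Proofs of Theorem 1 and Corollary 2

Let $P$ denote $P_d$, or its reduced version under the hypotheses of (c). This proves (c) together with (a) and (b). We use the interpolation inequality on cubes of fixed size,

$$\|h\|_{C^j}\le C\|h\|_{C^0}^{1-j/l}\|h\|_{C^l}^{j/l}.$$

It shows that if $h=O(e^{-NT})$, with $N>0$, and all derivatives of $h$ are bounded, then all derivatives are $O(e^{-N'T})$ for every $N'<N$.

**Proof of (a).** Restrict $p$ to a compact cube in $U_\gamma$. Choose $N'$ and $N$ such that, on this cube and for small $\varepsilon$,

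$$(d+1)\gamma<N'<N<(d+1)\min_i\operatorname{Re}\lambda_i.$$

By Proposition 9, $G=E+O(e^{-NT})$ uniformly, with $E=E_{p,\varepsilon}\in\mathcal E_K$. By (3), $E$ is uniformly bounded. By Lemma 6(a), so is each of its derivatives. Interpolation in $T$ gives

$$P(\partial_T)G=P(\partial_T)E+O(e^{-N'T})\quad\text{uniformly in }(p,\varepsilon).\tag{6}$$

Suppose the $\lambda_i$ at $(p,\varepsilon)$ are independent over $\mathbb Q$. By Lemma 10, the exponential polynomial $E-E^*$ is $O(e^{-NT})$. Hence so is

$$P(\partial_T)E=P(\partial_T)(E-E^*),$$

with a constant that may depend on $(p,\varepsilon)$. But $P(\partial_T)E$ belongs to $\mathcal E_K$ and is uniformly bounded on $[T_0,T_0+1]$. Lemma 6(b) and (6) therefore give

$$|P(\partial_T)G|\le Ce^{-N'T},\tag{7}$$

with one constant $C$ for all such $(p,\varepsilon)$.

For each $p$ these values of $\varepsilon$ are dense. Indeed, one can first make the spectrum simple, and then vary the real eigenvalues and the real and imaginary parts of the conjugate pairs independently. By continuity, (7) holds at $\varepsilon=0$. Finally, (3) and interpolation in $(T,p)$ give (a). ∎

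**Lemma 11.** *Suppose $P(\partial_T)G=\mathcal O(e^{-NT})$ near $p_0$, and $P(p_0,\cdot)$ has no root with real part $-N$. Near $p_0$, factor $P=Q\tilde Q$ into monic polynomials, where $Q$ has exactly the roots with real part greater than $-N$. Then $G=E+R$, with $E$ smooth, $Q(\partial_T)E=0$ and $R=\mathcal O(e^{-NT})$.*

*Proof.* The factors are smooth because their root sets are disjoint. The function $h=Q(\partial_T)G$ satisfies $\tilde Q(\partial_T)h=\mathcal O(e^{-NT})$. The roots of $\tilde Q$ have real part less than $-N$, so variation of constants gives $h=\mathcal O(e^{-NT})$. If $Q=1$ we are done. Otherwise put

$$\kappa(t,p)=\frac1{2\pi i}\oint\frac{e^{\zeta t}}{Q(p,\zeta)}\,d\zeta,\qquad R(T,p)=-\int_0^\infty\kappa(-t,p)\,h(T+t,p)\,dt.\tag{8}$$

All derivatives of $\kappa(-t,p)$ are $O(e^{(N-\delta)t})$ for some $\delta>0$. Hence $R=\mathcal O(e^{-NT})$ and $Q(\partial_T)R=h$. Take $E=G-R$. ∎

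**Proof of (b).** Near each point of $U_\gamma$, part (a) holds with a slightly larger $\gamma$. So Lemma 11 applies with some $N\ge(d+1)\gamma$. Glue the resulting functions $E$ by a partition of unity in $p$. This preserves the equation $P(\partial_T)E=0$. ∎

**Proof of (d).** Choose positive numbers $\lambda_i$, independent over $\mathbb Q$, with $\gamma<\min\lambda_i$ and $d\max\lambda_i<(d+1)\gamma$. Divide the indices into stable and unstable ones, and consider

$$\dot x_i=-(\lambda_i+u)x_i,\qquad\dot y_i=(\lambda_i+u)y_i,\qquad\dot u=0.$$

Let $p_i$ be $x_i(0)$ or $y_i(T)$, according to the type of $i$. Put $g=\sum x_i(T)+\sum y_i(0)$, and take $p_0=u(0)+g$ as the last coordinate.

At $p_0=0$ we have $G=\sigma e^{TG}$, where $\sigma=\sum p_ie^{-\lambda_iT}$. Lagrange inversion gives

$$G=\sum_{j\ge1}\frac{j^{j-1}}{j!}\,T^{j-1}\sigma^j.$$

If $p_i\ne0$ for all $i\geq1$, every term $T^{|m|-1}e^{-\langle m,\lambda\rangle T}$ with $m\neq0$ occurs. So any polynomial satisfying (a) for the function $1+g$ is a multiple of $P_d$.

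For the parametric case take $p_0=u$ and the function $e^g$. At $p_0=0$ this gives $e^\sigma$, in which every $e^{-\langle m,\lambda\rangle T}$ occurs. ∎

**Proof of Corollary 2.** The Dulac map is unchanged by a positive time change. It is also unchanged if we move the sections along orbits and transport their coordinates.

Here $B(z)$ is a positive scalar. Divide (1) by it, so that $\dot y=y$ and $\lambda$ becomes $\lambda/\lambda_u$. Move both sections close to $q_0$, with $\Sigma_+\subset\{y=\eta_0\}$. We may assume $\eta_0>0$.

On $\Sigma_-$ we have $y=e^\psi s$ with $\psi$ smooth. Move each point of $\Sigma_-$ forward for time $C-\psi>0$. On the new section $y=e^Cs$, so the flight time is exactly $-\log s+\text{const}$.

Apply Theorem 1 with $p=(\theta,t_-,t_+)$. Here $t_\pm$ are the flow-box times from the two sections, and $\theta$ is extended to be constant along orbits. Take for $g$ a coordinate on $\Sigma_+$, extended in the same way, and set $t_\pm=0$. All these steps preserve analyticity. ∎

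## 7. The analytic case

From now on $\varepsilon=0$.

**Lemma 12.** *In the analytic case, let $N>0$ differ from all the numbers $\operatorname{Re}\langle m,\lambda(0)\rangle$. For large $d$, the decomposition $G=E+R$ of Lemma 11 holds on a complex polydisc around $p=0$. There $Q,E,R$ are holomorphic in $p$, and each $\partial_T^jR$ is uniformly $O(e^{-NT})$.*

*Proof.* Take $d$ so large that each $h=\partial_T^jP(\partial_T)G$ is $O(e^{-2NT})$ for small real $p$. The function $h$ is also bounded and holomorphic on a fixed polydisc.

Apply the two-constants theorem on half-discs, one variable at a time. The harmonic measure of the diameter tends to $1$ at the centre. Hence $h=O(e^{-NT})$ on a smaller polydisc, independent of $j$. The proof of Lemma 11 now applies for complex $p$. ∎

**Remark.** Consider an analytic family of planar saddles, with the hyperbolicity ratio $\lambda$ as an independent parameter. By Corollary 2 and both reductions in Theorem 1(c), the exponents of the Dulac map are $i+j\lambda$, with $i\geq0$ and $j\ge1$. By Lemma 12, the coefficients in the basis (2) are analytic near every parameter value. For distinct exponents,

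$$\Omega_l=\sum_{i\le l}e^{-\nu_iT}\prod_{j\le l,\ j\ne i}(\nu_j-\nu_i)^{-1}.$$

So the coefficient of each $s^{i+j\lambda}$ is meromorphic, with poles only where its exponent coincides with another one. This proves the part about the Dulac map of the conjecture stated in the introduction of the arXiv version of [MV2].

**Proof of Theorem 3(a).** Following Ilyashenko's planar strategy [Il], we continue $G$ to a large complex domain and apply the Phragmén–Lindelöf principle.

Fix a large real $t$, and put

$$r=e^{-ct/4},\qquad\mathcal R_t=\{\tau\in\mathbb C:|\operatorname{Re}\tau|<1,\ |\operatorname{Im}\tau|<2t^2\}.$$

Below, $K$ denotes constants independent of $t$.

The matrix $L=DV(0)=A_0\oplus B_0\oplus0$ has real spectrum, so $\|e^{\pm\tau L}\|\le t^K$ on $\mathcal R_t$. The function $\tilde z(\tau)=e^{-\tau L}\phi^\tau(z)$ therefore satisfies $|\tilde z'|\le t^K|\tilde z|^2$ as long as $\tilde z=O(r)$. Integrate along rays from $0$. For $z=O(r)$, the complex flow is then defined and holomorphic on $\mathcal R_t$, and

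$$\phi^\tau(z)=e^{\tau L}z+\beta,\qquad\beta=(\beta^x,\beta^y,\beta^u)=O(t^Kr^2).$$

Insert this complex-time segment between two real segments of duration $t/2$. Let $|p|,|\chi|\le2r$, with $\chi=(x_*,y_*,w_*,f)$ and $(\xi,\eta,v)=\pi(p,f)$. Then $v=O(r)$. Put

$$(x',y',u')=\phi^\tau(x_*,y_*,v+w_*),\qquad S_-=S(t/2;\xi,y_*,v),\qquad S_+=S(t/2;x',\eta,u').$$

The matching equations (4) become

$$x_*=S_-^x,\quad y_*=e^{-\tau B_0}(S_+^y-\beta^y),\quad w_*=S_-^u,\quad f=(S_+^x,\ S_-^y,\ S_-^u+\beta^u+S_+^u).$$

The right sides are holomorphic in $(\tau,p,\chi)$ and are $O(t^Kr^2)$. By Cauchy's inequalities they define a contraction of $\{|\chi|\le r\}$. Its fixed point is holomorphic in $(\tau,p)$. For real $(\tau,p)$ it describes a real orbit in $\mathcal B$ of duration $t+\tau$, so $f=F(t+\tau,p)$ by uniqueness.

Thus $G$ extends holomorphically to $(t+\mathcal R_t)\times\{|p|<r\}$, with a bound independent of $t$. The resulting extensions of $\partial_p^\alpha G(\cdot,0)$ agree on overlaps, which are rectangles meeting the real axis. After increasing $T_0$, they define a holomorphic function on a neighbourhood of

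$$\mathcal D=\{\operatorname{Re}T\ge T_0,\ |\operatorname{Im}T|\le(\operatorname{Re}T)^2\}.$$

By Cauchy's inequalities it is $O(e^{c|\alpha|\operatorname{Re}T/4})$ there.

Let $h$ be a combination as in the theorem. For large $C$, the function $e^{-CT}h$ is bounded on $\mathcal D$. For large $C'$, the map $\zeta\mapsto\zeta+C'\sqrt{1+\zeta}$ sends the closed right half-plane into $\mathcal D$. The composition $\tilde h$ is bounded and holomorphic, and decays faster than every exponential on the positive axis.

Apply Phragmén–Lindelöf first in the two quadrants and then in the half-plane. This gives $|e^{N\zeta}\tilde h(\zeta)|\le\sup|\tilde h|$ for every $N$. Hence $\tilde h=0$, and so $h=0$. ∎

**Proof of Theorem 3(b).** As in Roussarie's planar proof [R2], we divide in a Bautin ideal. Let $I\subset\mathbb C\{p\}$ be the ideal generated by the germs $G(T,\cdot)$, $T\ge T_0$. If $I=0$ there is nothing to prove. Let $\mathfrak m$ be the maximal ideal. We use two standard facts [GR, Ch. II.D].

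- *Closure.* A uniform limit, on a fixed neighbourhood of $0$, of holomorphic functions with germs in $I$ has its germ in $I$.
- *Bounded division.* Given generators $a_l$ of $I$ and a polydisc $\Delta$ around $0$, there are a smaller polydisc and a constant $C$ with the following property. Every bounded holomorphic $h$ on $\Delta$ with germ in $I$ equals $\sum h_la_l$ on the smaller polydisc, with $|h_l|\le C\sup_\Delta|h|$.

*Step 1: choice of $N$.* Let $\ell$ be a linear functional on the finite-dimensional space $I/\mathfrak mI$. By the Artin–Rees lemma, $I\cap\mathfrak m^j\subset\mathfrak mI$ for large $j$. So $\ell$ is given by a finite combination of derivatives at $0$.

The classes of the $G(T,\cdot)$ span $I/\mathfrak mI$. Hence, by part (a), the subspaces

$$\{\ell:\ \ell(G(T,\cdot))=O(e^{-NT})\}$$

have zero intersection. They decrease with $N$, so they vanish for large $N$. Fix such an $N$ for which Lemma 12 applies. Write $G=E+R$ and $J=\deg Q$.

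*Step 2: the principal part controls the remainder.* By closure and (8), all germs $\partial_T^jG$, $\partial_T^jR$ and $\partial_T^jE$ belong to $I$. Put $a_l=\partial_T^lE(T_0,\cdot)$ for $0\le l<J$. Since $Q(\partial_T)E=0$, every $E(T,\cdot)$ lies in the ideal generated by the $a_l$.

If $\ell$ kills all the $a_l$, it therefore kills $E(T,\cdot)$. Then $\ell(G)=\ell(R)=O(e^{-NT})$, so $\ell=0$. By Nakayama's lemma, the $a_l$ generate $I$. Bounded division now gives, for small $p$,

$$|\partial_T^jR(T,p)|\le Ce^{-NT}\max_l|a_l(p)|\qquad(0\le j\le J).\tag{9}$$

*Step 3: counting zeros.* Fix a small real $p$. If all $a_l(p)=0$, then $G(\cdot,p)=0$. Suppose otherwise.

The roots $-\nu_l$ of $Q$ are real. Order them so that

$$N-\delta\ge\nu_1\ge\dots\ge\nu_J\ge0,$$

where $\delta>0$ is independent of $p$. Write $E=\sum b_l\Omega_l$ in the basis (2). Then $b\ne0$ and $\max|a_l|\le C|b|$. Put $R_l=b_lR/|b|^2$. By (9),

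$$G=\sum_lb_l(\Omega_l+R_l),\qquad|\partial_T^jR_l|\le Ce^{-NT}\quad(j\le J).$$

The ordering gives $0\le\Omega_l\le T^{l-1}e^{-\nu_lT}$. With $\Omega_l'=-\nu_l\Omega_l+\Omega_{l-1}$, where $\Omega_0=0$, this yields $|\partial_T^j\Omega_l|\le CT^Je^{-\nu_lT}$. By Liouville's formula, the Wronskian of $\Omega_1,\dots,\Omega_l$ is $e^{-(\nu_1+\dots+\nu_l)T}$. Multilinearity then gives

$$W(\Omega_1+R_1,\dots,\Omega_l+R_l)=e^{-(\nu_1+\dots+\nu_l)T}\bigl(1+O(T^{J^2}e^{-\delta T})\bigr),$$

uniformly in $p$.

So these $J$ Wronskians are positive on some $[T_1,\infty)$ independent of $p$. The functions $\Omega_l+R_l$ thus form an extended complete Chebyshev system [KS, Ch. XI]. A nontrivial combination of them has at most $J-1$ zeros, counted with multiplicity. ∎

## 8. Proof of Corollary 4

We use Lin's reduction to one equation [Li]. Add the equation $\dot\mu=0$. The equilibria then form a normally hyperbolic manifold.

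Take $z_-=z_+=z_0$ on the homoclinic orbit. Let $\Sigma$ be a small disc around $z_0$ in the hyperplane

$$\sigma(z):=\langle V_0(z_0),z-z_0\rangle=0.$$

By hypothesis, $T_{z_0}W^s+T_{z_0}W^u$ is a hyperplane. Let $\operatorname{pr}$ be the orthogonal projection onto it, and $\mathbf n$ a unit normal. For a pair $((z,\mu),(z',\mu'))$, put

$$p=\bigl(\sigma(z),\ \operatorname{pr}(z'-z),\ \mu\bigr),\qquad g=\langle\mathbf n,z'-z\rangle.$$

We check that $p$ is a coordinate system on $\Gamma_\infty$. A tangent vector killed by $dp$ has $\delta\mu=\delta\mu'=0$, so $\delta z\in TW^s$ and $\delta z'\in TW^u$. Then $\operatorname{pr}(\delta z'-\delta z)=0$ forces $\delta z=\delta z'\in\mathbb RV_0(z_0)$. Finally $d\sigma(\delta z)=0$ forces $\delta z=0$. The dimensions agree, so Theorem 3(b) applies.

Choose a neighbourhood of the loop that, for all small $\mu$, is covered by the box $\mathcal B$ and the flow tube $\phi^{(-\tau_+,\tau_-)}(\Sigma)$. Consider a single-round periodic orbit in it, with period $T$, passing through $z\in\Sigma$. It stays in $\mathcal B$ during $[\tau_-,T-\tau_+]$. If $\Sigma$ and $\mu$ are small, then $T>T_1$. So $(z,z)$ gives the unique point of $\Gamma_T$ with $p=(0,0,\mu)$, and

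$$G(T,0,0,\mu)=0.$$

In particular, distinct orbits give distinct zeros. Conversely, each zero gives a point $z(T)$ with $\phi^Tz(T)=z(T)$.

If $G(\cdot,0,0,\mu)\not\equiv0$, there are fewer than $J$ such orbits. Otherwise $z(T)$ is a continuous curve of periodic points. The periods of a non-equilibrium point form a discrete set, so $z(T')\ne z(T)$ for $T'\ne T$ close to $T$. In that case none of the single-round orbits is isolated. ∎
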